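\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\hh}{\widehat h}
\newcommand{\ii}{\mathbf i}
\newcommand{\mm}{\mathfrak m}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Asymptotic cohomology on compact complex manifolds]
{The failure of numerical invariance and homogeneity of asymptotic cohomology
on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uronya has shown that the asymptotic cohomology $\hh^q(X,L)$ of a line bundle on a
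projective variety is a homogeneous function of the numerical class of $L$. Demailly
extended the definition to compact complex manifolds. We show that both numerical
invariance and homogeneity fail in this setting. There is a compact threefold with a line
bundle $L$ and a circle of unitary flat line bundles $P$ such that $\hh^1(X,L\otimes P)$ is
$1$ if $P$ has finite order and $0$ otherwise. In particular, Demailly's two definitions of
asymptotic cohomology disagree.

We also show that the twisted Betti numbers of any finite complex with a map to the circle
appear in the leading term of the cohomology of the powers of a line bundle. This gives an
$n$-dimensional example with $\hh^2(X,L^2)<2^n\hh^2(X,L)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the growth of the higher cohomology of the powers of a holomorphic line
bundle $L$ on a compact complex manifold $X$ of dimension $n$. The growth is measured by the
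asymptotic cohomology
\begin{equation}\label{eqdef}
\hh^q(X,L)=\limsup_{m\to\infty}\frac{h^q(X,L^m)}{m^n/n!}.
\end{equation}
For $q=0$ this is the volume of $L$. K\"uronya \cite{Ku} proved that on a projective variety
the main formal properties of the volume hold for every $q$. The number $\hh^q(X,L)$ depends
only on the numerical class of $L$, it is homogeneous of degree $n$, and under a generically
finite pullback it is multiplied by the degree. We state these results in Theorem
\ref{TheoremKu}. The theory on proper schemes has recently been studied by Li \cite{Li}.

Demailly gave two extensions of the theory to arbitrary compact complex manifolds. In
\cite{D3} he uses formula (\ref{eqdef}). In \cite{D2} he defines a function of a Bott--Chern
class $\alpha$, which we denote by $\hh^q_{\rm NS}(X,\alpha)$, by taking the limsup over all
line bundles whose normalized classes approach $\alpha$. By Proposition 1.7 of \cite{D2}, the two
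agree when $X$ is projective or $q=0$. This leaves the question of whether they agree in
general, and the more basic question of whether (\ref{eqdef}) is a homogeneous function of the
Bott--Chern class of $L$.

We answer these questions in the negative. In Theorem \ref{TheoremMain} and Corollary
\ref{CorMain} we construct a compact threefold $X$, a line bundle $L$, and unitary flat line
bundles $P_\lambda$ indexed by the unit circle, with
$$
\hh^1(X,L\otimes P_\lambda)=
\begin{cases}1&\text{if $\lambda$ is a root of unity,}\\0&\text{otherwise.}\end{cases}
$$
The line bundles $L\otimes P_\lambda$ are topologically isomorphic, and they carry hermitian
metrics with the same curvature form. The same example shows that $\hh^1$ is not
multiplicative in finite \'etale covers. In Corollary \ref{CorAll} we deduce that numerical
invariance fails for all $n\ge3$ and $0<q<n$.

Demailly proved that $\hh^q_{\rm NS}$ is locally Lipschitz on the span of the classes of divisors
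(Theorem 1.8 of \cite{D2}), so one might expect better behavior for such classes.
Example \ref{ExampleDiv} is a divisor $D$ on a fourfold with $\hh^1(X,\OO(D))=7$ and
$\hh^1(X,\OO(D)\otimes P)\le3$ for a unitary flat $P$. Thus the statements on divisorial classes
that follow Definition 1.1 of \cite{D3} do not apply to every line bundle in such a class.

In both of these examples the cohomology of $(L\otimes P_\lambda)^m$ is largest when
$\lambda^m=1$, and so homogeneity still holds. To violate it, we need the cohomology to jump
at a nontrivial character. In Theorem \ref{TheoremBetti} we realize in this way the jumps of the
twisted Betti numbers of an arbitrary finite complex with a map to the circle. A union of two
Klein bottles then gives Example \ref{ExampleHom}, in which
$$
\hh^2(X,L^2)<2^n\,\hh^2(X,L).
$$
So (\ref{eqdef}) cannot be extended to $\mathbb Q$-line bundles by scaling. We do not treat the
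corresponding questions for nonprojective K\"ahler manifolds.

All of the examples come from a quadrilateral of lines $Z\subset\PP^3$. A section of $\OO(m)$ on
a sufficiently thick infinitesimal neighborhood of a line is a polynomial, and this polynomial
is determined by its jet at one point. A flat twist with nontrivial monodromy around $Z$ therefore
destroys all $\binom{m+3}{3}$ sections at once. Such a twist does not extend to $\PP^3$, but it
does extend to another compact threefold containing a neighborhood of $Z$. Blowing up $Z$ turns the
sections into first cohomology.

The algebraicity of formal sections along subvarieties of projective space is classical; see
Hironaka and Matsumura \cite{HM}. The relation between the cohomology of a formal neighborhood and the
topology of the subvariety goes back to Ogus \cite{O}. We need versions with a twist and with
a linear bound on the order of the neighborhood, and we prove these directly. The threefold we
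start from is the twistor space, in the sense of Atiyah, Hitchin and Singer \cite{AHS}, of the product
of a hyperbolic three-manifold and a circle. No twistor theory is used in the proofs.

We write $h^q=\dim H^q$, $L^m=L^{\otimes m}$ and $\ii=\sqrt{-1}$. The unit circle is $S^1$, and
$\mm_p$ is the maximal ideal of the local ring at a point $p$. A nonpositive power of an ideal is the
unit ideal. We use the same symbol for a flat line bundle and its pullbacks.

\section{Asymptotic cohomology}\label{Section2}

Let $X$ be a compact complex manifold of dimension $n$. The Bott--Chern group
$H^{1,1}_{\rm BC}(X,\RR)$ is the space of closed real $(1,1)$-forms modulo
$\ii\partial\bar\partial$-exact ones. The class $c_1(L)$ in this group is represented by the
normalized curvature of any hermitian metric on $L$, so it is zero if $L$ is unitary flat. For
$\alpha$ in the real span of these classes, Definition 1.5 of \cite{D2} is
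$$
\hh^q_{\rm NS}(X,\alpha)=\limsup_{m\to\infty,\ c_1(F)/m\to\alpha}\frac{h^q(X,F)}{m^n/n!},
$$
where $F$ ranges over holomorphic line bundles. Clearly $\hh^q(X,L)\le\hh^q_{\rm NS}(X,c_1(L))$.

\begin{Theorem}\label{TheoremKu} (K\"uronya \cite{Ku}) Suppose that $L$ is a line bundle on a
complex projective variety $X$ of dimension $n$. Then
\begin{enumerate}
\item[1.] $\hh^q(X,L)$ depends only on the numerical class of $L$.
\item[2.] $\hh^q(X,L^a)=a^n\hh^q(X,L)$ for all positive integers $a$.
\item[3.] $\hh^q(Y,f^*L)=\deg(f)\,\hh^q(X,L)$ for every surjective generically finite morphism
$f:Y\to X$ of projective varieties.
\end{enumerate}
\end{Theorem}

We will use the following special case of the holomorphic Morse inequalities.

\begin{Theorem}\label{TheoremMorse} (Demailly \cite{D1}) Suppose that $H$ and $F$ are line bundles
on a compact complex manifold $T$ of dimension $n$, and that $H$ has a smooth hermitian metric whose
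curvature $\Theta$ satisfies $\Theta^n=0$ at every point. Then $h^j(T,H^m\otimes F)=o(m^n)$ for
all $j$.
\end{Theorem}

The next lemma converts the cohomology of infinitesimal neighborhoods into the cohomology of powers
of a line bundle. Its proof is a standard toric argument, which we give in the appendix.

\begin{Lemma}\label{LemmaBlow} Suppose that $C_1,\ldots,C_s$ are closed submanifolds of positive
codimension in a compact complex manifold $T$. Assume that at each point there are local coordinates
in which all the $C_v$ through that point are coordinate subspaces. Let $J_k=\bigcap_vI_{C_v}^k$.
\begin{enumerate}
\item[1.] If $e$ is sufficiently divisible, then $J_{em}=J_e^m$ for all $m\ge0$.
\item[2.] For any positive $e$ with this property, there are a modification $\sigma:X\to T$ with
$X$ smooth and a divisor $E$ on $X$ such that $\sigma_*\OO(-mE)=J_{em}$ and
$R^j\sigma_*\OO(-mE)=0$ for all $m\ge0$ and $j>0$. If $T$ is projective, then $X$ can be taken to be
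projective.
\end{enumerate}
\end{Lemma}

In the situation of the lemma, suppose that $F_m$ are line bundles on $T$ with $h^j(T,F_m)=o(m^n)$
for all $j$, where $n=\dim T$. The Leray spectral sequence and the exact sequence
$0\to J_{em}\to\OO_T\to\OO_T/J_{em}\to0$ give
\begin{equation}\label{eqBlow}
h^{q+1}(X,\sigma^*F_m\otimes\OO(-mE))=h^q(T,F_m\otimes\OO_T/J_{em})+o(m^n)
\end{equation}
for all $q\ge0$.

\section{A quadrilateral of lines in a compact threefold}\label{Section3}

Write the vectors of $\CC^4$ as pairs $(x,y)$ with $x,y\in\CC^2$. Define
$$
Q(x,y)=x_1\bar y_1+x_2\bar y_2,\qquad \Omega=\{[x,y]\in\PP^3\mid Q(x,y)\ne0\}.
$$
Since $Q(tv)=|t|^2Q(v)$, there is a well defined map $\theta=Q/|Q|:\Omega\to S^1$. The group
$G={\rm SL}_2(\CC)$ acts on $\CC^4$ by the complex linear maps $g(x,y)=(gx,(g^*)^{-1}y)$, where $g^*$
is the conjugate transpose. This action preserves $Q$, $\Omega$ and $\theta$.

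Let ${\rm U}(1)\subset G$ be the group of unitary diagonal matrices, and let $u_1,u_2$ be the
standard basis of $\CC^2$. The map
\begin{equation}\label{eqOmega}
G/{\rm U}(1)\times S^1\to\Omega,\qquad(g,\zeta)\mapsto g[\zeta u_1,u_1]
\end{equation}
is a $G$-equivariant diffeomorphism. To invert it, scale $(x,y)$ so that $\zeta=Q(x,y)$ has absolute
value one, and let $g$ be the matrix with columns $x/\zeta$ and $(-\bar y_2,\bar y_1)$. Then
$\det g=1$ and $g(\zeta u_1,u_1)=(x,y)$. Multiplying $(x,y)$ by $t\in S^1$ multiplies $g$ on the right
by ${\rm diag}(t,\bar t)$.

The four vectors
$$
v_1=(\ii u_2,u_2),\quad v_2=(-u_1,u_1),\quad v_3=(-\ii u_2,u_2),\quad v_4=(u_1,u_1)
$$
are a basis of $\CC^4$. We read their indices modulo 4. Let $p_j=[v_j]$, let $\ell_j$ be the line
through $p_{j-1}$ and $p_j$, and let $Z=\ell_1\cup\cdots\cup\ell_4$. We have
$$
Q(sv_{j-1}+tv_j)=|s|^2\ii^{j-1}+|t|^2\ii^j.
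$$
Thus $Z\subset\Omega$, and $\theta$ maps $\ell_j$ onto the quarter circle from $\ii^{j-1}$ to $\ii^j$.

For $\lambda\in S^1$, let $P_\lambda$ be the holomorphic line bundle on $\Omega$ associated to the pullback by $\theta$ of the rank one local system
on $S^1$ with monodromy $\lambda$. It is unitary flat and topologically trivial, and
$P_\lambda\otimes P_\mu\cong P_{\lambda\mu}$. With a suitable orientation of the circle, $P_\lambda$
has flat frames $\epsilon_j$ near $\ell_j$ such that
\begin{equation}\label{eqFrames}
\epsilon_j=\epsilon_{j+1}\text{ near }p_j\text{ for }j=1,2,3,\qquad
\epsilon_4=\lambda\epsilon_1\text{ near }p_4.
\end{equation}

\begin{Proposition}\label{PropT} There is a discrete subgroup $\Gamma\subset G$ such that
$T=\Gamma\backslash\Omega$ is a compact complex manifold and a neighborhood of $Z$ in $\Omega$ embeds in
$T$. The bundles $P_\lambda$ descend to $T$, and $\OO(1)$ descends to a line bundle $H$ on $T$. For
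fixed $\lambda,\mu\in S^1$ and all $j$,
\begin{equation}\label{eqSmall}
h^j(T,H^m\otimes P_{\mu\lambda^m})=o(m^3).
\end{equation}
\end{Proposition}

\begin{proof} Let $\Gamma$ be a torsion free cocompact lattice in $G$, which exists by \cite{B}. By
(\ref{eqOmega}), $\Gamma$ acts freely, properly discontinuously and cocompactly on $\Omega$. Only
finitely many $\gamma\ne1$ satisfy $\gamma Z\cap Z\ne\emptyset$. A finitely generated linear group is
residually finite, so after passing to a subgroup of finite index there are none. Then a
neighborhood of $Z$ embeds in $T$.

The bundles descend because $\theta$ is invariant and the action on $\CC^4$ is linear. The function
$|Q|$ is the square of an invariant hermitian norm on $\OO(-1)|\Omega$. Where $x_1y_1\ne0$, we have
$$
\log|Q|=\log|x_1y_1|+\log|1+z\bar w|,\qquad z=x_2/x_1,\quad w=y_2/y_1.
$$
The first term is pluriharmonic. So on a dense open set the curvature $\Theta$ of $H$ is pulled back from
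a surface by the map $(z,w)$, and $\Theta^3=0$ everywhere. Now apply Theorem \ref{TheoremMorse} to
$H\otimes P_\lambda$ and $F=P_\mu$.
\end{proof}

We identify $Z$ and a neighborhood of it with their images in $T$. Let $z_1,\ldots,z_4$ be the
coordinates dual to $v_1,\ldots,v_4$, and let $S_m$ be the degree $m$ part of
$S=\CC[z_1,\ldots,z_4]$. Then $Z$ is the complete intersection $z_1z_3=z_2z_4=0$. Let $I$ and $I_j$ be the
ideal sheaves of $Z$ and $\ell_j$. In suitable affine coordinates $a,b,c$ at a vertex, the two lines have
ideals $(a,c)$ and $(b,c)$, and $I=(ab,c)$. Comparing monomials, we obtain
\begin{equation}\label{eqPowers}
I^k=I_1^k\cap I_2^k\cap I_3^k\cap I_4^k\qquad\text{for all }k.
\end{equation}
Projection from the opposite line $\ell_{j+2}$ gives isomorphisms of $\OO_{\ell_j}$-modules
\begin{equation}\label{eqLine}
\OO(m)\otimes\OO/I_j^k\cong\bigoplus_{0\le a<k}\OO_{\ell_j}(m-a)^{\oplus(a+1)},
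\end{equation}
which are compatible as $k$ varies. Here $a$ is the degree in the two coordinates that vanish on
$\ell_j$. For $k>m\ge0$, the space of sections of (\ref{eqLine}) is therefore $S_m$. Finally, for every
point $p\in\PP^3$, Taylor expansion is an isomorphism
\begin{equation}\label{eqJet}
S_m\stackrel{\sim}{\longrightarrow}\OO(m)\otimes\OO/\mm_p^{m+1}.
\end{equation}

\begin{Lemma}\label{LemmaCycle} Suppose that $k>m\ge0$. Then
$$
H^0(\OO(m)\otimes P_\lambda\otimes\OO/I^k)=
\begin{cases}S_m&\text{if }\lambda=1,\\0&\text{if }\lambda\ne1.\end{cases}
$$
\end{Lemma}

\begin{proof} By (\ref{eqPowers}), a section is determined by its reductions modulo the four ideals
$I_j^k$. By (\ref{eqLine}), these reductions are $f_j\epsilon_j$ with $f_j\in S_m$. Both $I_j^k$ and
$I_{j+1}^k$ are contained in $\mm_{p_j}^{m+1}$. Thus (\ref{eqJet}) and (\ref{eqFrames}) give
$$
f_1=f_2=f_3=f_4,\qquad\lambda f_4=f_1.
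$$
If $\lambda\ne1$, the section is zero. If $\lambda=1$, it is the restriction of $f_1$, and every element
of $S_m$ occurs.
\end{proof}

\section{The failure of numerical invariance}

\begin{Theorem}\label{TheoremMain} There exist a compact complex threefold $X$, a line bundle $L$ on
$X$, and topologically trivial unitary flat line bundles $P_\lambda$ for $\lambda\in S^1$, with
$P_\lambda\otimes P_\mu\cong P_{\lambda\mu}$, such that for fixed $\lambda,\mu\in S^1$,
\begin{align*}
h^1(X,L^m\otimes P_{\mu\lambda^m})&=\delta_m\frac{m^3}{6}+o(m^3),\\
h^2(X,L^m\otimes P_{\mu\lambda^m})&=(80+\delta_m)\frac{m^3}{6}+o(m^3).
\end{align*}
Here $\delta_m=1$ if $\mu\lambda^m=1$, and $\delta_m=0$ otherwise.
\end{Theorem}

\begin{proof} Apply Lemma \ref{LemmaBlow} to the four lines in $T$. By (\ref{eqPowers}) we have
$J_k=I^k$, so we may take $e=2$. Let $L=\sigma^*H\otimes\OO(-E)$ and
$$
\mathcal F_m=H^m\otimes P_{\mu\lambda^m}\otimes\OO_T/I^{2m}.
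$$
By (\ref{eqSmall}) and (\ref{eqBlow}), the two dimensions in the theorem are $h^0(\mathcal F_m)+o(m^3)$ and
$h^1(\mathcal F_m)+o(m^3)$. Lemma \ref{LemmaCycle} gives $h^0(\mathcal F_m)=\delta_m\binom{m+3}{3}$ for
$m\ge1$.

The curve $Z$ is a complete intersection of two quadrics. So it has degree 4 and arithmetic genus
1, and
\begin{equation}\label{eqGraded}
I^a/I^{a+1}\cong\OO_Z(-2a)^{\oplus(a+1)}.
\end{equation}
Hence
$$
\chi(\mathcal F_m)=\sum_{a=0}^{2m-1}4(a+1)(m-2a)=-\frac{40}{3}m^3+O(m^2).
$$
The second formula follows from $h^1(\mathcal F_m)=h^0(\mathcal F_m)-\chi(\mathcal F_m)$.
\end{proof}

\begin{Corollary}\label{CorMain} Let $X$, $L$ and $P_\lambda$ be as in Theorem \ref{TheoremMain}.
\begin{enumerate}
\item[1.] $\hh^1(X,L\otimes P_\lambda)$ is $1$ if $\lambda$ is a root of unity and $0$ otherwise.
\item[2.] If $\lambda$ is not a root of unity and $L'=L\otimes P_\lambda$, then
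$\hh^1(X,L')=0$ and $\hh^1_{\rm NS}(X,c_1(L'))\ge1$.
\item[3.] There is an \'etale double cover $f:Y\to X$ with $\hh^1(Y,f^*L)=\hh^1(X,L)=1$.
\end{enumerate}
\end{Corollary}

\begin{proof} The first statement is the case $\mu=1$ of the theorem. The second follows since
$c_1(L')=c_1(L)$. For the third, take the cover with $f_*\OO_Y=\OO_X\oplus P_{-1}$, and apply the theorem with
$\lambda=1$ and $\mu=\pm1$.
\end{proof}

If $\lambda\ne1$ is a root of unity, the theorem also shows that the limsup defining
$\hh^1(X,L\otimes P_\lambda)$ is not a limit.

\begin{Corollary}\label{CorAll} Suppose that $n\ge3$ and $0<q<n$. Then there exist a compact complex
manifold $X$ of dimension $n$, a line bundle $L$ and a topologically trivial unitary flat line bundle $P$ on
$X$ such that $\hh^q(X,L\otimes P)<\hh^q(X,L)$.
\end{Corollary}

\begin{proof} Write $q=j+b$ with $j\in\{1,2\}$ and $0\le b\le n-3$. Multiply the threefold of Theorem
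\ref{TheoremMain} by $(\PP^1)^{n-3}$. Use $\OO(-1)$ on $b$ of the new factors and $\OO(1)$ on the others. By the
K\"unneth formula, $h^q$ of the $m$-th power on the product is $(m-1)^b(m+1)^{n-3-b}$ times $h^j$ of the $m$-th
power on the threefold. Take $P=P_\lambda$ with $\lambda$ of infinite order.
\end{proof}

\section{An example given by a divisor}

We now replace $\Gamma$ by a solvable group that preserves a plane in $\PP^3$. To obtain a compact
quotient we add a factor $\CC$, on which the group acts through a Galois conjugate. This device is
borrowed from the construction of Inoue surfaces \cite{I}.

\begin{Example}\label{ExampleDiv} There exist a compact complex fourfold $X$, a divisor $D$ on $X$ and a
unitary flat line bundle $P$ such that
$$
\hh^1(X,\OO(D))=7\quad\text{and}\quad\hh^1(X,\OO(D)\otimes P)\le3.
$$
\end{Example}

\begin{proof} Let $R=\ZZ[e^{2\pi\ii/5}]\subset\CC$, and let $a\mapsto a'$ be an automorphism of $R$ that takes
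$\sqrt5$ to $-\sqrt5$. Then $\{(a,a')\mid a\in R\}$ is a lattice in $\CC^2$. Let $\eta$ be a positive power of
the unit $(1+\sqrt5)/2$, so that $(\eta')^2=\eta^{-2}$. Let $\Gamma_1\subset G$ be the group of the matrices
$$
\gamma=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}\eta^k&0\\0&\eta^{-k}\end{pmatrix},
\qquad a\in R,\ k\in\ZZ.
$$
It acts on $\Omega\times\CC$ by $\gamma(p,w)=(\gamma p,\eta^{-2k}w+a')$.

By (\ref{eqOmega}), there is a proper equivariant map from $\Omega$ to the hyperbolic space
$G/{\rm SU}(2)=\{(z,t)\mid z\in\CC,\ t>0\}$. The action of $\gamma$ on $G/{\rm SU}(2)\times\CC$ is
$$
(z,t,w)\mapsto(\eta^{2k}z+a,\ \eta^{2k}t,\ \eta^{-2k}w+a').
$$
This action is free and properly discontinuous, and the quotient is a bundle of real 4-tori over a circle. Thus
$T_1=\Gamma_1\backslash(\Omega\times\CC)$ is a compact complex manifold.

If $\gamma(Z\times\{0\})$ meets $Z\times\{0\}$, then $a=0$. The function $\log t$ is bounded on $Z$, so also $k=0$
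if $\eta$ is large enough. We fix such an $\eta$. Then a neighborhood of $Z\times\{0\}$ embeds in $T_1$.

The bundles $P_\lambda$ descend to $T_1$, and the invariant hypersurface $x_2=0$ descends to a divisor $D_1$.
The invariant function $t|x_2|^2/|Q|$ is the squared norm of the canonical section of $\OO(D_1)$ for a smooth
hermitian metric. This function does not involve $w$, so the curvature is degenerate everywhere. Thus Theorem
\ref{TheoremMorse} applies to $\OO(D_1)\otimes P_\lambda$.

Apply Lemma \ref{LemmaBlow} to the four curves $\ell_j\times\{0\}$. By (\ref{eqPowers}) we have
$J_k=(I,w)^k$, so we may take $e=2$. Let $D=\sigma^*D_1-E$. Near $Z\times\{0\}$, the bundle $\OO(D_1)$ is the
pullback of $\OO(1)$. Expanding in powers of $w$, we obtain from (\ref{eqBlow}) that
\begin{equation}\label{eqSum}
h^1(X,\OO(mD)\otimes P_\lambda^m)=\sum_{k=1}^{2m}h^0(\OO(m)\otimes P_{\lambda^m}\otimes\OO_\Omega/I^k)+o(m^4).
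\end{equation}

Let $\mathfrak a=(z_1z_3,z_2z_4)\subset S$ and $r(d)=\dim(S/\mathfrak a)_d$. Then $r(d)$ is $0$, $1$ or $4d$
according as $d<0$, $d=0$ or $d>0$. For all $\mu$ and $d$ we have $h^0(Z,\OO(d)\otimes P_\mu)\le r(d)$. For $d>0$ this
follows from Riemann--Roch and duality, since the dualizing sheaf of $Z$ is trivial. By (\ref{eqGraded}),
\begin{equation}\label{eqBound}
h^0(\OO(m)\otimes P_\mu\otimes\OO_\Omega/I^k)\le\sum_{0\le a<k}(a+1)r(m-2a)=\dim(S/\mathfrak a^k)_m.
\end{equation}
Equality holds if $\mu=1$, because the powers of the complete intersection ideal $\mathfrak a$ are saturated. For
$c=1,2$, the sum of the right hand side of (\ref{eqBound}) over $1\le k\le cm$ is
$$
m^4\int_0^{1/2}4s(1-2s)(c-s)\,ds+O(m^3)=(4c-1)\frac{m^4}{24}+O(m^3).
$$
Taking $\lambda=1$ and $c=2$ gives $\hh^1(X,\OO(D))=7$. If $\lambda$ has infinite order, the terms of (\ref{eqSum})
with $k>m$ vanish by Lemma \ref{LemmaCycle}. Taking $c=1$ then gives $\hh^1(X,\OO(D)\otimes P_\lambda)\le3$.
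\end{proof}

\section{Twisted Betti numbers and the failure of homogeneity}

Let $K$ be a finite simplicial complex with a continuous map to the circle. For $\lambda\in S^1$, let
$b_q(K,\lambda)$ be the dimension of the $q$-th cohomology of $K$ with coefficients in the pullback of the rank one
local system with monodromy $\lambda$. Complex conjugation shows that $b_q(K,\lambda)=b_q(K,\lambda^{-1})$, so the
orientation of the circle does not matter.

Triangulate the circle with four vertices, indexed by $\ZZ/4$. After a subdivision and a homotopy, we may
assume that the map is simplicial. Each vertex $v$ of $K$ then has a color $c(v)\in\ZZ/4$, and the colors of any
simplex lie in a set $\{j,j+1\}$. We regard $K$ as its set of nonempty simplices. Let $K_j$ and $K_{j,j+1}$ be the
full subcomplexes on the vertices of the indicated colors. With complex coefficients, let
$$
R^q_j={\rm Image}\big(H^q(K_{j,j+1})\to H^q(K_j)\oplus H^q(K_{j+1})\big).
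$$
Let $w_q(\lambda)$ be the dimension of the space of $(\xi_1,\ldots,\xi_4)\in\bigoplus_jH^q(K_j)$ such that
\begin{equation}\label{eqRel}
(\xi_j,\xi_{j+1})\in R^q_j\text{ for }j=1,2,3,\qquad(\lambda\xi_4,\xi_1)\in R^q_4.
\end{equation}
This space is the kernel of the connecting map
$$
\bigoplus_jH^q(K_j)\to\bigoplus_jH^{q+1}(K_{j,j+1},K_j\sqcup K_{j+1})
$$
in the twisted cohomology sequence of the pair $(K,\bigsqcup_jK_j)$. The source and target do not depend on
$\lambda$. Thus
\begin{equation}\label{eqBetti}
b_q(K,\lambda)-w_q(\lambda)-w_{q-1}(\lambda)\ \text{ is independent of }\lambda.
\end{equation}

\subsection{A complex of sheaves on the quadrilateral}

Let $T$ and $H$ be as in Proposition \ref{PropT}. Fix $m\ge0$, and choose an integer $k_v>m$ for each vertex $v$
of $K$. Define a complex $\KK$ of coherent sheaves on $T$ by
\begin{equation}\label{eqK}
\KK^d=\bigoplus_{\tau\in K,\ \dim\tau=d}\OO_T\Big/\sum_{v\in\tau}I_{c(v)}^{k_v}.
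\end{equation}
The differential is the simplicial coboundary, formed from the natural surjections. The following lemma extends
Lemma \ref{LemmaCycle} to the hypercohomology of $\KK$.

\begin{Lemma}\label{LemmaK} For every $q$, the number
$$
\dim\mathbb H^q(T,\KK\otimes H^m\otimes P_\lambda)-\binom{m+3}{3}b_q(K,\lambda)
$$
is independent of $\lambda$.
\end{Lemma}

\begin{proof} Let $\HH^q$ be the cohomology sheaves of $\KK\otimes H^m$. They are supported on the curve $Z$, so
the dimension of the hypercohomology is
$$
h^0(\HH^q\otimes P_\lambda)+h^1(\HH^{q-1}\otimes P_\lambda).
$$
The Euler characteristic of $\HH^{q-1}\otimes P_\lambda$ does not depend on $\lambda$. By (\ref{eqBetti}), it is
enough to show for every $q$ that
\begin{equation}\label{eqClaim}
h^0(\HH^q\otimes P_\lambda)-\binom{m+3}{3}w_q(\lambda)\ \text{ is independent of }\lambda.
\end{equation}

Let $\KK_j$ be the complex (\ref{eqK}) formed from $K_j$, and let $\HH^q_j$ be the cohomology sheaves of
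$\KK_j\otimes H^m$. By (\ref{eqLine}),
$$
\HH_j^q\cong\bigoplus_{a\ge0}H^q(K_j^{>a})\otimes\OO_{\ell_j}(m-a)^{\oplus(a+1)},
$$
where $K_j^{>a}$ is the full subcomplex of $K_j$ on the vertices with $k_v>a$. Only the terms with $a\le m$ have
sections, and for these $K_j^{>a}=K_j$. Thus the natural map
\begin{equation}\label{eqSections}
H^q(K_j)\otimes S_m\to H^0(\HH^q_j)
\end{equation}
is an isomorphism.

Restriction of cochains gives a map $\rho:\HH^q\to\bigoplus_j\HH^q_j$, which is an isomorphism away from
$p_1,\ldots,p_4$. Its kernel has finite support, so
$$
h^0(\HH^q\otimes P_\lambda)={\rm length}(\ker\rho)+h^0({\rm Image}(\rho)\otimes P_\lambda).
$$
By (\ref{eqSections}), a section of ${\rm Image}(\rho)\otimes P_\lambda$ is a tuple $(\xi_j\epsilon_j)$, with
$\xi_j\in H^q(K_j)\otimes S_m$, whose germ at each of the four vertices of $Z$ is in the image of $\rho$.

We determine this condition at $p=p_j$. The simplices that contribute to the stalk $\KK_p$ are those of
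$K_{j,j+1}$, and their ideals are all contained in $\mm_p^{m+1}$. Writing $C^\bullet$ for simplicial cochains, we
have maps of complexes
$$
C^\bullet(K_{j,j+1})\otimes S_m\to(\KK\otimes H^m)_p\to
C^\bullet(K_{j,j+1})\otimes\big(H^m\otimes\OO/\mm_p^{m+1}\big).
$$
The composition is an isomorphism by (\ref{eqJet}). Both maps commute with restriction to $K_j$ and to $K_{j+1}$.
Consider an element of $(H^q(K_j)\oplus H^q(K_{j+1}))\otimes S_m$. If it lies in $R_j^q\otimes S_m$, then the first
map shows that its germ is in the image of $\rho_p$. The second map shows the converse.

By (\ref{eqFrames}), the conditions on $(\xi_1,\ldots,\xi_4)$ are therefore those of (\ref{eqRel}), tensored
with $S_m$. This proves (\ref{eqClaim}).
\end{proof}

\subsection{Realization by a line bundle}

\begin{Theorem}\label{TheoremBetti} Suppose that $K$ is a nonempty finite simplicial complex with a map to the
circle, and that $q\ge1$. Then there exist a compact complex manifold $X$ and a projective manifold $Y$ of the same
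dimension $n$, line bundles $L$ on $X$ and $M$ on $Y$, and unitary flat line bundles $P_\lambda$ on $X$, such that
for each $\lambda\in S^1$,
$$
\frac{h^{q+1}(X,(L\otimes P_\lambda)^m)-h^{q+1}(Y,M^m)}{m^n/n!}
=\binom n3\big(b_q(K,\lambda^m)-b_q(K,1)\big)+o(1).
$$
\end{Theorem}

\begin{proof} Let $\PP^N$ have homogeneous coordinates $t_{\pi,i}$, where $\pi\in K$ and $1\le i\le q+2$. For a
vertex $v$, let $A_v\subset\PP^N$ be the subspace on which $t_{\pi,i}=0$ for all $\pi$ not containing $v$. For a
nonempty set $\tau$ of vertices, let $A_\tau=\bigcap_{v\in\tau}A_v$. This is empty if $\tau\notin K$, and it has dimension
at least $q+1$ if $\tau\in K$.

Let $n=N+3$ and
$$
C_v=\ell_{c(v)}\times A_v.
$$
These submanifolds satisfy the hypothesis of Lemma \ref{LemmaBlow}, both in $T\times\PP^N$ and in
$\PP^3\times\PP^N$. Choose a sufficiently divisible $e\ge3$, and let $X\to T\times\PP^N$ and $Y\to\PP^3\times\PP^N$ be
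the modifications given by the lemma. Let $L$ and $M$ be the pullbacks of $H\boxtimes\OO(1)$ and
$\OO(1)\boxtimes\OO(1)$, each twisted by the corresponding $\OO(-E)$.

Fix $m\ge1$ and put $k=em$. For $\mu\in S^1$, define
$$
d_m(\mu)=h^q\big(T\times\PP^N,((H^m\otimes P_\mu)\boxtimes\OO(m))\otimes\OO/J_k\big).
$$
By (\ref{eqSmall}), the K\"unneth formula and (\ref{eqBlow}),
$$
h^{q+1}(X,(L\otimes P_\lambda)^m)=d_m(\lambda^m)+o(m^n).
$$
The number $d_m(1)$ can be computed in $\PP^3\times\PP^N$, where $\OO(m)\boxtimes\OO(m)$ has no higher cohomology.
Since $q\ge1$, this gives $d_m(1)=h^{q+1}(Y,M^m)$. So the theorem will follow from the formula
\begin{equation}\label{eqd}
d_m(\mu)-d_m(1)=\binom{m+3}{3}\binom{m+N}{N}\big(b_q(K,\mu)-b_q(K,1)\big).
\end{equation}

For $\tau\in K$, let $\OO_\tau=\OO/\sum_{v\in\tau}I_{C_v}^k$. The sequence
\begin{equation}\label{eqMV}
0\to\OO/J_k\to\bigoplus_{\dim\tau=0}\OO_\tau\to\bigoplus_{\dim\tau=1}\OO_\tau\to\cdots
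\end{equation}
is exact. Indeed, the ideals are locally monomial, so by flatness we can check this in a polynomial ring, one
monomial at a time. The part belonging to a monomial is either zero or the augmented cochain complex of a
simplex, whose vertices are those $v$ for which the monomial is not in $I_{C_v}^k$.

For a monomial $\beta$ in the $t_{\pi,i}$, let ${\rm ord}_v\beta$ be its degree in the coordinates that vanish on
$A_v$. The coordinate projection onto $A_\tau$ gives a decomposition
$$
\OO_\tau\cong\bigoplus_\beta\Big(\OO_T\Big/\sum_{v\in\tau}I_{c(v)}^{k-{\rm ord}_v\beta}\Big)
\boxtimes\OO_{A_\tau}(-\deg\beta).
$$
Here $\beta$ runs over the monomials in the coordinates that vanish on $A_\tau$, and only finitely many terms are
nonzero. Let $p:T\times\PP^N\to T$ be the projection. Since $\dim A_\tau\ge q+1$, we have
$R^jp_*(\OO_\tau\otimes\OO_{\PP^N}(m))=0$ for $1\le j\le q$. Further,
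$$
p_*(\OO_\tau\otimes\OO_{\PP^N}(m))=\bigoplus_{\deg\beta=m}\OO_T\Big/\sum_{v\in\tau}I_{c(v)}^{k-{\rm ord}_v\beta},
$$
where now $\beta$ runs over all monomials of degree $m$. The maps in (\ref{eqMV}) respect this decomposition.

For such a $\beta$, let $\KK_\beta$ be the complex (\ref{eqK}) with $k_v=k-{\rm ord}_v\beta$. These exponents satisfy
$k_v\ge2m>m$. By the last paragraph, the cone of the natural map
$$
\bigoplus_{\deg\beta=m}\KK_\beta\to Rp_*(\OO_{\PP^N}(m)\otimes\OO/J_k)
$$
has cohomology sheaves only in degrees at least $q+1$. Hence
$$
d_m(\mu)=\sum_{\deg\beta=m}\dim\mathbb H^q(T,\KK_\beta\otimes H^m\otimes P_\mu).
$$
The sum has $\binom{m+N}{N}$ terms, so Lemma \ref{LemmaK} gives (\ref{eqd}).
\end{proof}

\begin{Example}\label{ExampleHom} There exist a compact complex manifold $X$, of some dimension $n$, and a line
bundle $F$ on $X$ such that
$$
\hh^2(X,F)=2^{-n}\,\hh^2(X,F^2)+\binom n3.
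$$
\end{Example}

\begin{proof} Let $W$ be a wedge of two circles, and let $K$ be the mapping torus of the involution of $W$ that
reverses both circles. The involution acts as $1$ on $H^0(W)=\CC$ and as $-1$ on $H^1(W)=\CC^2$. By the Wang
sequence,
$$
b_1(K,1)=1\quad\text{and}\quad b_1(K,-1)=2.
$$
Apply Theorem \ref{TheoremBetti} with $q=1$, and let $F=L\otimes P_{-1}$. With $a_m=n!\,h^2(Y,M^m)/m^n$, we have
$$
\frac{h^2(X,F^m)}{m^n/n!}=
\begin{cases}a_m+o(1)&\text{if $m$ is even,}\\a_m+\binom n3+o(1)&\text{if $m$ is odd.}\end{cases}
$$
Since $Y$ is projective, $M\cong\OO(A-B)$ for smooth very ample divisors $A$ and $B$. The restriction sequences for
$A$ and $B$ compare both $M^{m+1}$ and $M^m$ with $M^m\otimes\OO(A)$, and they show that
$$
h^2(Y,M^{m+1})-h^2(Y,M^m)=O(m^{n-1}).
$$
Thus the bounded sequence $a_m$ satisfies $a_{m+1}-a_m\to0$, so it has the same limsup $\alpha$ along the even and
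the odd integers. We conclude that $\hh^2(X,F)=\alpha+\binom n3$ and $\hh^2(X,F^2)=2^n\alpha$.
\end{proof}

\section{Appendix}

We prove Lemma \ref{LemmaBlow}. Let $n=\dim T$, and choose local coordinates $z_1,\ldots,z_n$ as in the
hypothesis. For $a\in\NN^n$, let $o_v(a)$ be the order of vanishing of $z^a$ along $C_v$. This is a sum of some of
the entries of $a$. Locally, $J_k$ is generated by the monomials $z^a$ with $o_v(a)\ge k$ for all $C_v$ through the
origin.

By Gordan's lemma, the monoid of such pairs $(a,k)$ is finitely generated. Hence all sufficiently divisible Veronese
subalgebras of its algebra, graded by $k$, are generated in degree one over $\CC[z_1,\ldots,z_n]$. There are only
finitely many configurations of coordinate subspaces of $\CC^n$, so the first statement follows.

Now suppose that $J_{em}=J_e^m$ for all $m$, and let $\sigma_1:X_1\to T$ be the blowup of $J_e$. Locally, $J_e^m$ is
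generated by the monomials whose exponents are the lattice points of $m\Delta$, where
$$
\Delta=\{a\in\RR^n_{\ge0}\mid o_v(a)\ge e\text{ for all }v\}.
$$
So over a coordinate neighborhood, $X_1$ is the toric variety of the normal fan of $\Delta$, and $\OO_{X_1}(m)$ is the
globally generated line bundle with polyhedron $m\Delta$ (Section 7.1 of \cite{CLS}). The support of this fan is the
positive orthant, which is convex. The sections of $\OO(m)$ on the toric variety are spanned by the lattice points of
$m\Delta$, and its higher cohomology is zero by Demazure's vanishing theorem (Theorem 9.2.3 of \cite{CLS}). Proper
direct images commute with passage to analytic spaces, so
$$
\sigma_{1*}\OO_{X_1}(m)=J_{em},\qquad R^j\sigma_{1*}\OO_{X_1}(m)=0\quad\text{for }j>0.
$$

Let $\sigma_2:X\to X_1$ be a resolution of singularities which is a projective morphism. Normal toric varieties have
rational singularities (Theorem 11.4.2 of \cite{CLS}), so $R\sigma_{2*}\OO_X=\OO_{X_1}$. Let $\sigma=\sigma_1\sigma_2$, and
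define $E$ by $\OO(-E)=J_e\OO_X=\sigma_2^*\OO_{X_1}(1)$. The second statement now follows from the projection formula.
\qed

\end{document}
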